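\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\ml}{\mathcal{L}}
\newcommand{\me}{\mathcal{E}}
\newcommand{\core}{\mathcal{D}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Market thickness determines the size of the core\\ in assignment markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the size of the core of a random assignment market without structural assumptions on match values. For a Poisson market of size $n$, with any type distributions and any integrable surplus, we show that expected welfare per agent, $g(n)$, is concave in $n$, and that the expected core size per agent equals $ng'(n)$. Core size therefore lies between $g(2n)-g(n)$ and $2[g(n)-g(n/2)]$. It vanishes for every bounded surplus function, whether or not the limit market has unique prices. The result follows from an inequality for arbitrary finite markets with independent participation, which compares the core with the welfare lost by splitting the market in two. In the separable model of empirical work, with $K$ worker types and $Q$ firm types, we obtain the tight rate $\sqrt{KQ/n}$, allowing unbounded productivities and growing numbers of types. With fixed numbers of agents and bounded surplus, the core vanishes whenever the imbalance grows, however slowly. Core convergence also holds in Poisson many-to-one markets with bounded capacities and arbitrary bounded valuations.
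\end{abstract}

\section{Introduction}

In the assignment market of Shapley and Shubik~\cite{SS}, workers and firms form pairs and divide the value of each match through a wage. Stable outcomes, competitive equilibria and the core coincide, but they rarely consist of a single point. Each worker has an interval of equilibrium wages. Empirical work in the tradition of Choo and Siow~\cite{CS}, and most comparative statics, proceed as though these intervals were negligible.

This practice has been justified for particular models. Kanoria, Saban and Sethuraman~\cite{KSS} consider $K$ worker types and $Q$ firm types, with additively separable bounded productivities. For fixed $K$ and $Q$, and under an imbalance condition, they show that the core of a market with $n$ agents has size $n^{-1/\max(K,Q)}$ in the worst case, up to logarithmic factors. They ask about unbounded productivities, about the true role of the number of types, and about many-to-one markets. Hassidim and Romm~\cite{HR} prove core convergence in unbalanced markets with i.i.d.\ bounded match values. Two general questions lie behind this work. Is the core of a large random market always small? And which feature of a market determines how small it is?

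We answer both. Suppose agents arrive as a Poisson process with mean $n$, with arbitrary type distributions and an arbitrary surplus function that may include pair-specific shocks. Let $g(n)$ be expected welfare per agent, and let $c(n)$ be the expected total length of the wage intervals, also per agent. We prove that $g$ is concave and that $c(n)=ng'(n)$. Hence
\[
g(2n)-g(n)\;\le\;c(n)\;\le\;2\,[\,g(n)-g(n/2)\,].
\]
The core is small exactly when there is little to gain from making the market thicker. In particular $c(n)\to0$ whenever welfare per agent is bounded. No continuity, separability, imbalance or genericity is needed. Rates for welfare, which are known in many models, translate directly into rates for the core.

Our main theorem is more general, in that the match values need not be random at all. Take any finite market, and let agents participate independently, each worker with probability at most $p<1$. Then the expected size of the core is at most $2/(1-p)$ times the expected welfare lost by splitting the participants at random into two markets. A converse holds with the same constant.

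We prove three further results. First, in the separable model with random participation the worst-case core size is of order $\sqrt{KQ/n}$. So the slow rate in~\cite{KSS} depends on the number of agents of each type being deterministic. Second, when the numbers of workers and firms are fixed and differ by $k\ge1$, the same comparison with welfare holds up to an error of order $1/\sqrt k$ per agent, which is best possible. In exactly balanced markets it holds for wage differences. Third, the core converges in every Poisson market with bounded values and coalitions of bounded size, including many-to-one markets with arbitrary valuations.

The identity $c(n)=ng'(n)$ is elementary. On its own, however, it only controls an average of $c$ over many scales of $n$, and the substance of the result is concavity. The second derivative of welfare is a sum of negative terms, from competition within each side, and positive terms, from complementarity across sides. Each group can be far larger than the total. We view the addition of a worker and the removal of a firm as moves of the same kind. Interactions between such moves satisfy an ultrametric inequality, which lets us complete a square. What is left over is controlled by the interaction of a worker with a copy of herself, and this is the length of her wage interval.

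The link between constant returns to scale and perfect competition is due to Makowski and Ostroy~\cite{MO}, in continuum economies. Gretsky, Ostroy and Zame~\cite{GOZ} show that \emph{most} continuum assignment economies are perfectly competitive, and that most large finite ones are approximately so. Our results apply to every population and give bounds at each finite size. Wooders and Zame~\cite{WZ} study approximate cores of large games. In optimal transport, uniqueness of dual potentials is known under smoothness and connectedness assumptions~\cite{SHM}, and Ford~\cite{Ford} makes this quantitative. The bounds in~\cite{HR,Ford} are uniform over agents, whereas ours concern the average agent.

Several of our tools have precedents. Swinkels~\cite{Sw} and Cole and Tao~\cite{CT} use random demand or supply to limit price impact in large auctions. The ultrametric inequality is a known property of gross substitutes~\cite{RGP,HM}, and Dughmi, Roughgarden and Yan~\cite{DRY} used a related negative semidefiniteness to prove concavity under Poisson rounding. That argument varies one side of the market, while ours must scale both. For fixed sizes we adapt a moment computation of Campi and Garatti~\cite{CG}, and for larger coalitions we use the idea of sample compression~\cite{LW}.

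Section~\ref{sec:model} sets up the model and Section~\ref{sec:results} states the results. Section~\ref{sec:overview} explains the main proof, and Section~\ref{sec:discussion} lists open questions. Complete proofs are in the appendices.

\section{Model Formulation}\label{sec:model}

A \emph{market} $S$ consists of a finite set $\ml$ of workers, a finite set $\me$ of firms, and match values $\Phi_{ij}\ge0$ for $i\in\ml$, $j\in\me$. Agents may stay unmatched, so negative values can be replaced by zero without changing equilibrium payoffs. Let $W(S)$ be the largest total value of a matching. We write $S+a$ and $S-a$ for the market with agent $a$ added or removed.

A payoff vector $\gamma$ is \emph{feasible} if $\gamma\ge0$ and $\gamma_i+\gamma_j\ge\Phi_{ij}$ for all $i,j$. The \emph{core} is the set of feasible vectors with total $W(S)$.

\subsection{Structure of the randomness}\label{sec:random}

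We consider three ways of generating a market.

In a \emph{participation market}, a finite pool of agents and all their match values are fixed arbitrarily. Each agent $a$ participates independently with probability $p_a$. We assume $p_i\le p<1$ for every worker $i$. Firms may participate with probability one.

The other two models start from a \emph{population}. Workers have i.i.d.\ types $x_i$ and firms have i.i.d.\ types $y_j$, in arbitrary measurable spaces, and
\[
\Phi_{ij}=\Phi(x_i,y_j,\xi_{ij}).
\]
Here the shocks $\xi_{ij}$ are i.i.d., all types and shocks are independent, and $\Phi\ge0$ is measurable with $\E\Phi_{ij}<\infty$. A \emph{Poisson market} of size $n$ has independent Poisson numbers of workers and firms, with means $\theta n$ and $(1-\theta)n$ for a fixed $\theta\in[0,1]$. A \emph{fixed-size market} has exactly $\ell$ workers and $m$ firms.

\subsection{Preliminaries}

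We use the following classical facts.

\begin{proposition}[\cite{SS,Dem,Leo}]\label{prop:classic}
The minimum total of a feasible vector is $W(S)$. There is a core vector that gives every worker $i$ her largest core payoff, $W(S)-W(S-i)$, and gives every firm its smallest core payoff. The same holds with the two sides exchanged.
\end{proposition}

Let $\gamma_a^{\max}$ and $\gamma_a^{\min}$ be the extreme core payoffs of agent $a$.

\begin{definition}[Size of the core]
The size of the core of $S$ is $\core(S)=\sum_{i\in\ml}(\gamma_i^{\max}-\gamma_i^{\min})$.
\end{definition}

The measure in~\cite{KSS} is $\core$ divided by the number of matches. We divide by the number of agents, which is equivalent up to a constant when a positive fraction of them is matched. By Proposition~\ref{prop:classic}, $\sum_i\gamma_i^{\min}=W(S)-\sum_j\gamma_j^{\max}$. Therefore
\begin{equation}\label{eq:deficit}
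\core(S)=\sum_{a\in S}\big[W(S)-W(S-a)\big]-W(S).
\end{equation}
So $\core$ is symmetric in the two sides, and it is also the budget deficit of the Vickrey--Clarke--Groves mechanism.

\begin{definition}[Splitting loss]
Let $S'$ contain each agent of $S$ independently with probability $1/2$. The splitting loss of $S$ is
\[
\Lambda(S)=W(S)-\E\big[W(S')+W(S\setminus S')\mid S\big].
\]
\end{definition}

\section{Results}\label{sec:results}

The simplest market shows why some randomness is needed. Suppose every match has value $1$. With $m$ agents on each side, any common wage in $[0,1]$ is stable, so $\core=m$, while $\Lambda=\Theta(\sqrt m)$. With unequal sides, $\core=0$. If the two numbers are independent Poisson variables with mean $m$, they are equal with probability $\Theta(1/\sqrt m)$. Then $\E\core$ and $\E\Lambda$ are both of order $\sqrt m$. Our main theorem says that this agreement is general.

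\begin{theorem}\label{thm:main}
Let $S$ be any participation market, and let $S'$ contain each agent of $S$ independently with probability $1/2$. Then
\[
\frac{1-p}{2}\,\E\core(S)\;\le\;\E\Lambda(S)\;\le\;\frac{2}{1-p}\,\E\core(S').
\]
\end{theorem}

The constants do not depend on the number of agents or on the match values. The factor $2$ cannot be improved on either side. For one worker with participation probability $p$, one firm that is always present, and a match of value $1$, the three expectations are $p$, $p/2$ and $p/4$.

For Poisson markets the relation becomes exact. Let $g(n)=\E W/n$ and $c(n)=\E\core/n$ in the Poisson market of size $n$.

\begin{theorem}\label{thm:poisson}
For every population, $g$ is nondecreasing and concave on $(0,\infty)$, and $c(n)=ng'(n)$. In particular,
\begin{equation}\label{eq:sandwich}
g(2n)-g(n)\le c(n)\le2\,[\,g(n)-g(n/2)\,].
\end{equation}
Moreover:
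\begin{enumerate}
\item[(a)] $c(n)\to0$ if and only if $g(2n)-g(n)\to0$. This holds whenever $\Phi_{ij}\le A(x_i)+B(y_j)$ for integrable functions $A,B\ge0$.
\item[(b)] If $g(\infty)-g(n)\sim bn^{-\beta}$ with $b,\beta>0$, then $c(n)\sim\beta b\,n^{-\beta}$.
\end{enumerate}
\end{theorem}

Part (a) covers every bounded surplus function, and also the Choo--Siow model with Gumbel productivities. The limit economy may have a large core, as it does in the example above. Part (b) gives exact asymptotics.

\begin{remark}
Let types be uniform on $[0,1]^d$ with $d\ge3$, let $\theta=1/2$, and let $\Phi=\sqrt d-\|x-y\|$. The expected length of a shortest perfect matching between two samples of $k$ uniform points is $(b_d+o(1))k^{1-1/d}$, for a constant $b_d>0$~\cite{BB}. Fluctuations in the numbers of agents change welfare by only $O(\sqrt n)$. So part (b) gives $\E\core\sim(b_d/d)(n/2)^{1-1/d}$. The total indeterminacy in wages is asymptotically $1/d$ times the total distance between partners.
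\end{remark}

Next we consider the model of~\cite{CS,KSS}. A market is \emph{separable} if each worker $i$ has a class $\tau(i)\in\{1,\dots,K\}$ and productivities $\eta_i\in\mathbb R^Q$, each firm $j$ has a class $\tau(j)\in\{1,\dots,Q\}$ and productivities $\epsilon_j\in\mathbb R^K$, and
\[
\Phi_{ij}=\max\big\{0,\ \eta_i^{\tau(j)}+\epsilon_j^{\tau(i)}\big\}.
\]
The classes are the observable types of~\cite{KSS}, and any term that depends only on the two classes is absorbed in $\eta_i$. Let $r_a$ be the positive part of the largest productivity of agent $a$.

\begin{theorem}\label{thm:sep}
Consider a separable market with $\E|S|=n$ and $\E\sum_{a\in S}r_a^2\le\sigma^2n$. If it is a Poisson market, then
\[
\frac{\E\core}{n}\le2\sigma\sqrt{\frac{KQ}{n}}.
\]
If it is a participation market, the same bound holds with an extra factor $1/(1-p)$. Conversely, for all $K,Q$ and $n\ge2KQ$ there is a separable Poisson market with $\sigma=1$ and $\E\core/n=\Omega(\sqrt{KQ/n})$.
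\end{theorem}

Productivities may be unbounded, discrete or correlated across classes, and no imbalance condition is needed. For bounded $\sigma$, the condition $KQ=o(n)$ is exactly what guarantees a vanishing core. The theorem also applies to the lower-bound markets of~\cite{KSS}, after conditioning on their productivities. If each worker there is absent independently with a small fixed probability, the core size is $O(n^{-1/2})$ for any fixed $K$ and $Q$.

We now remove the randomness in the numbers of agents. By symmetry we may take workers to be the long side.

\begin{theorem}\label{thm:fixed}
Consider a fixed-size market with $\ell\ge m\ge1$, and let $n=\ell+m$.
\begin{enumerate}
\item[(a)] If $\ell>m$ and $\Phi\le1$, then
\[
\E\core\le2\,\E\Lambda+\frac{m}{2\sqrt{\ell-m}}.
\]
\item[(b)] If $\ell=m$, let $\omega_{ii'}$ be the length of the range of $\gamma_i-\gamma_{i'}$ over the core. Then
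\[
\frac1{m^2}\,\E\sum_{i,i'\in\ml}\omega_{ii'}\le\frac{4\,\E\Lambda}{m}.
\]
\item[(c)] For any fixed population with $\Phi\le1$, we have $\E\Lambda=o(n)$, uniformly in the ratio $m/\ell$.
\end{enumerate}
\end{theorem}

Thus, for bounded surplus, $\E\core/n\to0$ whenever $|\ell-m|\to\infty$. In a balanced market, the only indeterminacy that can survive on average is a common shift of all wages.

The last term in (a) has the right order. Let $k=\ell-m\le m$. Let each worker have value $0$ with every firm with probability $k/\ell$, and value $1$ with every firm otherwise. Exactly $k$ workers are unproductive with probability $\Omega(1/\sqrt k)$, and then $\core=m$. So $\E\core=\Omega(m/\sqrt k)$, while $\E\Lambda=O(\sqrt m)$.

Finally we go beyond pairs. Fix $s\ge2$. In a \emph{Poisson coalition market} of size $n$, a Poisson number of agents with mean $n$ have i.i.d.\ types. Each nonempty set $T$ of at most $s$ agents has a value $v(T)\in[0,1]$. This value is a fixed symmetric measurable function of its members' types and of an independent shock attached to $T$. The core consists of the vectors $\gamma\ge0$ with $\sum_{a\in T}\gamma_a\ge v(T)$ for all such $T$, whose total is the largest value of a family of disjoint coalitions.

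\begin{theorem}\label{thm:coal}
In any Poisson coalition market, $\E\sum_a(\gamma_a^{\max}-\gamma_a^{\min})=o(n)$, where the sum is taken to be zero if the core is empty.
\end{theorem}

This includes many-to-one markets in which each firm hires at most $s-1$ workers and has an arbitrary bounded valuation. With gross substitutes the core is never empty~\cite{KC}. The proof also bounds the set of optimal dual prices of the fractional problem, which is nonempty for all valuations.

\section{Overview of the proof of the main result}\label{sec:overview}

We shrink the market by a factor $t$ and follow its expected welfare $f(t)$. By~\eqref{eq:deficit}, the expected core size is $tf'(t)-f(t)$. The splitting loss is an integral of this quantity over $t\in[1/2,1]$. It is therefore enough to show that the core cannot grow quickly with $t$, which requires an upper bound on $f''$.

\subsection{Interactions between moves}

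Fix a market $S$. An \emph{entrant} is a potential worker, described by her vector $x\in\mathbb R_+^{\me}$ of match values. A \emph{move} either adds an entrant $x$ or removes a firm $j$, and we denote it by $x$ or $j$. Write $S^o$ for the result of move $o$. The \emph{interaction} of two moves is
\[
\kappa(o,o')=W(S^o)+W(S^{o'})-W(S)-W(S^{oo'}).
\]
A firm may be removed only once. An entrant may be repeated, in which case identical workers are added.

\begin{lemma}\label{lem:ultra}
Interactions are nonnegative. For any three moves in which no firm is repeated,
\begin{equation}\label{eq:ultra}
\kappa(o,o'')\ge\min\{\kappa(o,o'),\kappa(o',o'')\}.
\end{equation}
Moreover, $\kappa(x,x)=\gamma_x^{\max}-\gamma_x^{\min}$ in the market $S+x$.
\end{lemma}

Nonnegativity goes back to Shapley~\cite{Sh}, and \eqref{eq:ultra} is the property from~\cite{RGP,HM} mentioned in the introduction. We include a proof.

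\subsection{Statements of the key lemmas}

Let $\nu$ be a finite measure on entrants with finite first moment, and put
\begin{align*}
\kappa_0&=\int\kappa(x,x)\dd\nu(x), &
\kappa_{LL}&=\iint\kappa(x,x')\dd\nu(x)\dd\nu(x'),\\
\kappa_{LE}&=\sum_{j}\int\kappa(x,j)\dd\nu(x), &
\kappa_{EE}&=\sum_{j\ne j'}\kappa(j,j').
\end{align*}
Sums over distinct agents are always over ordered pairs. By~\eqref{eq:ultra}, the moves whose interactions exceed a given level fall into clusters. This gives a common representation of the four quantities.

\begin{lemma}\label{lem:cluster}
For each $r>0$ there is a partition $\mathcal P_r$ of the firms, with a number $\nu_C\in[0,\nu(\mathbb R_+^{\me})]$ for each $C\in\mathcal P_r$ (also depending on $r$), such that
\[
\kappa_0\ge\langle\nu_C\rangle,\qquad
\kappa_{LL}\ge\langle\nu_C^2\rangle,\qquad
\kappa_{LE}=\langle\nu_C|C|\rangle,\qquad
\kappa_{EE}=\langle|C|(|C|-1)\rangle,
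\]
where $\langle\,\cdot\,\rangle$ denotes $\int_0^\infty\sum_{C\in\mathcal P_r}(\,\cdot\,)\dd r$. Consequently,
\begin{equation}\label{eq:key}
-\kappa_{LL}+2\kappa_{LE}-\kappa_{EE}\le2\kappa_0 .
\end{equation}
\end{lemma}

We apply the lemma with $\nu$ supported on the absent workers, each weighted by her odds of participating. In expectation, the left side of~\eqref{eq:key} is then $t^2f''(t)$ up to a diagonal term, and $\kappa_0$ is the size of the core. The resulting differential inequality integrates as follows.

\begin{lemma}\label{lem:mono}
In a participation market, let $S_t$ be the set of participants when every $p_a$ is replaced by $tp_a$, for $t\in(0,1]$. Let $f(t)=\E W(S_t)$ and $D(t)=\E\core(S_t)$. Then
\[
\frac{\mathrm d}{\mathrm dt}\,\frac{f(t)}{t}=\frac{D(t)}{t^2},
\qquad\text{and}\qquad
(1-pt)\,\frac{D(t)}{t^2}\ \text{ is nonincreasing in }t.
\]
\end{lemma}

Theorem~\ref{thm:main} follows by integrating over $[1/2,1]$. Theorem~\ref{thm:poisson} follows by sampling from a large pool, so that $p\to0$. Lemmas~\ref{lem:ultra} and~\ref{lem:cluster} are proved in Appendix~\ref{app:int}, and Lemma~\ref{lem:mono} and the two theorems in Appendix~\ref{app:main}. Appendices~\ref{app:sep}, \ref{app:fixed} and~\ref{app:coal} prove the remaining theorems.

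\section{Discussion}\label{sec:discussion}

In a random assignment market, the indeterminacy of wages and the gain from market thickness are the same quantity up to constants and a factor two in scale. To show that wages are nearly determined, it is enough to find good matchings in the two halves of a randomly split market. No analysis of equilibrium prices is needed.

The concavity results may be useful elsewhere. For instance, Lemma~\ref{lem:concave} below, with $\ell=m$, shows that for every bounded measurable cost the expected optimal transport cost between the empirical measures of two independent $k$-samples is convex in $k$.

Several questions remain. We do not know the best dependence on $1-p$ in Theorem~\ref{thm:main}. For larger coalitions we prove convergence but no sharp rate, and it would be interesting to know whether~\eqref{eq:sandwich} holds up to constants under gross substitutes. Finally, our method relies on a welfare function, so markets with imperfectly transferable utility will need a different idea.

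\begin{thebibliography}{99}\small
\bibitem{BB} F.~Barthe and C.~Bordenave. Combinatorial optimization over two random point sets. In \emph{S\'eminaire de Probabilit\'es XLV}, pages 483--535. Springer, 2013.
\bibitem{CG} M.~C. Campi and S.~Garatti. The exact feasibility of randomized solutions of uncertain convex programs. \emph{SIAM J. Optim.}, 19:1211--1230, 2008.
\bibitem{CS} E.~Choo and A.~Siow. Who marries whom and why. \emph{J. Polit. Econ.}, 114:175--201, 2006.
\bibitem{CT} R.~Cole and Y.~Tao. Large market games with near optimal efficiency. In \emph{Proc. EC}, 2016.
\bibitem{Dem} G.~Demange. Strategyproofness in the assignment market game. Working paper, \'Ecole Polytechnique, 1982.
\bibitem{DRY} S.~Dughmi, T.~Roughgarden, and Q.~Yan. From convex optimization to randomized mechanisms: toward optimal combinatorial auctions. In \emph{Proc. STOC}, 2011.
\bibitem{Ford} W.~Ford. Quantitative uniqueness of Kantorovich potentials. arXiv:2603.29595, 2026.
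\bibitem{GOZ} N.~E. Gretsky, J.~M. Ostroy, and W.~R. Zame. Perfect competition in the continuous assignment model. \emph{J. Econ. Theory}, 88:60--118, 1999.
\bibitem{HR} A.~Hassidim and A.~Romm. An approximate ``law of one price'' in random assignment games. arXiv:1404.6103, 2014.
\bibitem{HM} H.~Hirai and K.~Murota. M-convex functions and tree metrics. \emph{Japan J. Indust. Appl. Math.}, 21:391--403, 2004.
\bibitem{KSS} Y.~Kanoria, D.~Saban, and J.~Sethuraman. The size of the core in assignment markets. arXiv:1407.2576, 2014. Journal version: Convergence of the core in assignment markets, \emph{Oper. Res.}, 66:620--636, 2018. Our comparisons refer to the 2014 version.
\bibitem{KC} A.~S. Kelso and V.~P. Crawford. Job matching, coalition formation, and gross substitutes. \emph{Econometrica}, 50:1483--1504, 1982.
\bibitem{Leo} H.~B. Leonard. Elicitation of honest preferences for the assignment of individuals to positions. \emph{J. Polit. Econ.}, 91:461--479, 1983.
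\bibitem{LW} N.~Littlestone and M.~Warmuth. Relating data compression and learnability. Manuscript, 1986.
\bibitem{MO} L.~Makowski and J.~M. Ostroy. Vickrey--Clarke--Groves mechanisms and perfect competition. \emph{J. Econ. Theory}, 42:244--261, 1987.
\bibitem{RGP} H.~Reijnierse, A.~van Gellekom, and J.~A.~M. Potters. Verifying gross substitutability. \emph{Econ. Theory}, 20:767--776, 2002.
\bibitem{Sh} L.~S. Shapley. Complements and substitutes in the optimal assignment problem. \emph{Naval Res. Logist. Quart.}, 9:45--48, 1962.
\bibitem{SS} L.~S. Shapley and M.~Shubik. The assignment game I: the core. \emph{Int. J. Game Theory}, 1:111--130, 1971.
\bibitem{SHM} T.~Staudt, S.~Hundrieser, and A.~Munk. On the uniqueness of Kantorovich potentials. arXiv:2201.08316, 2022.
\bibitem{Sw} J.~M. Swinkels. Efficiency of large private value auctions. \emph{Econometrica}, 69:37--68, 2001.
\bibitem{WZ} M.~H. Wooders and W.~R. Zame. Approximate cores of large games. \emph{Econometrica}, 52:1327--1350, 1984.
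\end{thebibliography}

\appendix

\section{Results on interactions}\label{app:int}

\begin{proof}[Proof of Lemma~\ref{lem:ultra}]
We first reduce to moves that add workers. Choose $H$ larger than every value in the market and of the entrants involved. Replace the removal of firm $j$ by the addition of a dummy worker who has value $H$ with $j$ and $0$ with other firms. Every optimal matching assigns each dummy to her firm. So each dummy adds exactly $H$ to the value of the market without that firm, and these constants cancel in $\kappa$.

Now let $a,b,c$ be three added workers. Let $M_1$ be an optimal matching of $S+a+b$, and $M_2$ one of $S+c$. The components of the multigraph $M_1\cup M_2$ are alternating paths and cycles, and isolated vertices. Exchanging $M_1$ and $M_2$ on any set of components gives two matchings with the same total value.

Workers $a$ and $b$ have no $M_2$-edges. A path with two workers as endpoints has even length, so its end edges belong to different matchings. Hence $a$ and $b$ lie in different components, and at least one of them is outside the component of $c$. Suppose it is $b$. Exchange the matchings on the components that contain $a$ or $c$. The new $M_1$ avoids $a$, and the new $M_2$ avoids $b$ and $c$. Therefore
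\[
W(S+a+b)+W(S+c)\le W(S+b+c)+W(S+a),
\]
which says that $\kappa(a,b)\ge\kappa(b,c)$. In the other case $\kappa(a,b)\ge\kappa(a,c)$. This proves~\eqref{eq:ultra}. The same exchange with no worker $c$ gives $\kappa(a,b)\ge0$.

For the last claim, work in $S+x$. Proposition~\ref{prop:classic} gives $\gamma_x^{\max}=W(S+x)-W(S)$, so we must show that $\gamma_x^{\min}=W(S+x+x)-W(S+x)$. Any core vector of $S+x$ extends to a feasible vector of $S+x+x$ by giving the copy $\gamma_x$. Hence $\gamma_x\ge W(S+x+x)-W(S+x)$. Conversely, in the worker-optimal core vector of $S+x+x$, both copies receive $W(S+x+x)-W(S+x)$. Deleting one copy leaves a feasible vector with total $W(S+x)$. This is a core vector of $S+x$ that attains the bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cluster}]
All four quantities are finite, since $0\le\kappa(x,o)\le\max_jx_j$. Fix $r>0$. Call firms $j,j'$ equivalent if $j=j'$ or $\kappa(j,j')>r$. By~\eqref{eq:ultra} this is an equivalence relation. Let $\mathcal P_r$ be its set of classes.

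For an entrant $x$, let $J(x)=\{j:\kappa(x,j)>r\}$. By~\eqref{eq:ultra}, any two firms in $J(x)$ are equivalent, and any firm equivalent to a member of $J(x)$ belongs to $J(x)$. So $J(x)$ is empty or is a class. Let $\nu_C=\nu\{x:J(x)=C\}$. If $J(x)=J(x')=C$, then~\eqref{eq:ultra} gives $\kappa(x,x')>r$, and this includes the case $x'=x$. Thus
\begin{align*}
\nu\{\kappa(x,x)>r\}&\ge\sum_C\nu_C, &
(\nu\otimes\nu)\{\kappa(x,x')>r\}&\ge\sum_C\nu_C^2,\\
\sum_j\nu\{\kappa(x,j)>r\}&=\sum_C\nu_C|C|, &
\#\{j\ne j':\kappa(j,j')>r\}&=\sum_C|C|(|C|-1).
\end{align*}
Integrating over $r$ gives the four relations. They imply~\eqref{eq:key}, because
\[
\kappa_{LL}-2\kappa_{LE}+\kappa_{EE}+2\kappa_0\ge\big\langle(\nu_C-|C|+1)^2+|C|-1\big\rangle\ge0.\qedhere
\]
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:poisson}}\label{app:main}

\begin{proof}[Proof of Lemma~\ref{lem:mono}]
Write $S=S_t$. Expected welfare is affine in each participation probability. Differentiating gives
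\begin{align}
tf'(t)&=\E\sum_{a\in S}\big[W(S)-W(S-a)\big],\notag\\
t^2f''(t)&=\E\sum_{a\ne b\in S}\big[W(S)-W(S-a)-W(S-b)+W(S-a-b)\big].\label{eq:second}
\end{align}
By~\eqref{eq:deficit}, $D=tf'-f$. This is the first claim, and it also gives $tD'=t^2f''$.

For a worker $i$ let $\rho_i=tp_i/(1-tp_i)$. By independence, for any function $h$,
\begin{equation}\label{eq:odds}
\E\big[\ind\{i\in S\}\,h(S-i)\big]=\rho_i\,\E\big[\ind\{i\notin S\}\,h(S)\big].
\end{equation}
Regard each absent worker as an entrant to $S$, and define $\kappa$ with respect to $S$. Let $\nu$ put mass $\rho_i$ on each absent worker $i$. The last claim of Lemma~\ref{lem:ultra} and~\eqref{eq:odds} give
\[
D(t)=\E\sum_{i\notin S}\rho_i\,\kappa(i,i)=\E\kappa_0 .
\]
Next apply~\eqref{eq:odds} to each worker that appears as $a$ or $b$ in~\eqref{eq:second}. We obtain
\begin{align*}
t^2f''(t)&=\E\Big[-\sum_{i\ne i'\notin S}\rho_i\rho_{i'}\kappa(i,i')+2\sum_{i\notin S,\,j\in S}\rho_i\,\kappa(i,j)-\sum_{j\ne j'\in S}\kappa(j,j')\Big]\\
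&=\E\Big[-\kappa_{LL}+2\kappa_{LE}-\kappa_{EE}+\sum_{i\notin S}\rho_i^2\,\kappa(i,i)\Big].
\end{align*}
Since $\rho_i\le pt/(1-pt)$, inequality~\eqref{eq:key} yields
\[
tD'(t)\le\Big(2+\frac{pt}{1-pt}\Big)D(t).
\]
This says that $(1-pt)D(t)/t^2$ has a nonpositive derivative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both $S'$ and $S\setminus S'$ are distributed as $S_{1/2}$. So
\[
\E\Lambda(S)=f(1)-2f(1/2)=\int_{1/2}^1\frac{D(t)}{t^2}\dd t .
\]
For $t\in[1/2,1]$, Lemma~\ref{lem:mono} gives $(1-p)D(1)\le D(t)/t^2\le4D(1/2)/(1-p)$. Integrating proves both inequalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
With $\ell$ workers and $m$ firms we have $\E\core\le\E W\le\ell m\,\E\Phi_{ij}$. So $g$ and $c$ are finite and continuous.

Fix $N>n$. Draw a Poisson market of size $N$ and use it as a pool, with $p_a=p=n/N$. Averaged over the pool, $S_t$ is a Poisson market of size $tn$. Apply Lemma~\ref{lem:mono} to each realization of the pool and take expectations. The first claim, in integrated form, gives
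\[
g(n)-g(tn)=\int_{tn}^n\frac{c(u)}{u}\dd u .
\]
Hence $g'(u)=c(u)/u\ge0$. The second claim shows that $(1-u/N)\,c(u)/u$ is nonincreasing on $(0,n]$. Letting $N\to\infty$ shows that $g'$ is nonincreasing.

By concavity, for $h\in(0,1]$,
\[
\frac{g((1+h)n)-g(n)}{h}\le c(n)\le\frac{g(n)-g((1-h/2)n)}{h/2}.
\]
Taking $h=1$ gives~\eqref{eq:sandwich} and the equivalence in (a). If $\Phi_{ij}\le A(x_i)+B(y_j)$, then $g\le\E A+\E B$, so $g$ converges. For (b), multiply the display by $n^\beta$, let $n\to\infty$, and then let $h\to0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sep}}\label{app:sep}

We show that every separable market satisfies
\begin{equation}\label{eq:seploss}
\Lambda(S)\le\Big(KQ\sum_{a\in S}r_a^2\Big)^{1/2}.
\end{equation}
By Jensen's inequality this gives $\E\Lambda\le\sigma\sqrt{KQn}$. The upper bounds then follow from Theorem~\ref{thm:main} and from~\eqref{eq:sandwich}, since $\E\Lambda=n[g(n)-g(n/2)]$ in a Poisson market.

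Take an optimal matching $M$ whose pairs all have positive value, and a core vector $\gamma$. Then $\gamma_i+\gamma_j=\Phi_{ij}$ on $M$. Divide $M$ into $KQ$ cells according to the classes of the two partners. If $(i,j)$ and $(i',j')$ are in the same cell, separability gives
\[
\Phi_{ij'}+\Phi_{i'j}\ge\Phi_{ij}+\Phi_{i'j'}=\gamma_i+\gamma_j+\gamma_{i'}+\gamma_{j'}.
\]
Feasibility then forces $\Phi_{ij'}=\gamma_i+\gamma_{j'}$. So any worker and firm from the same cell generate the sum of their payoffs, as in~\cite[Proposition 1]{KSS}.

Split the market at random. In each half, match as many agents as possible within each cell, choosing uniformly at random whom to leave out. Suppose a cell has $N\ge1$ pairs, and $X$ of its workers and $Y$ of its firms fall in the first half. Over both halves, $|X-Y|$ workers and $|X-Y|$ firms of the cell are left out. By symmetry, each of its agents is left out with probability $\E|X-Y|/N\le(2N)^{-1/2}$. The expected loss in the cell is therefore at most
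\[
(2N)^{-1/2}\sum\Phi_{ij}\le\Big(\tfrac12\sum\Phi_{ij}^2\Big)^{1/2},
\]
where the sums are over its pairs. Now use $\Phi_{ij}^2\le2r_i^2+2r_j^2$, and sum over cells with the Cauchy--Schwarz inequality. This proves~\eqref{eq:seploss}.

For the lower bound take $\theta=1/2$, and let each agent draw a pair $(k,q)$ uniformly. A worker who draws $(k,q)$ has class $k$ and $\eta^q=1$. A firm that draws $(k,q)$ has class $q$ and $\epsilon^k=1$. All other productivities are $-1$. A match has value $2$ if the two agents drew the same pair, and $0$ otherwise. So the market is a union of $KQ$ separate markets. Each has independent Poisson numbers $X,Y$ of workers and firms, with mean $u=n/(2KQ)\ge1$, and contributes $2X\,\ind\{X=Y\}$ to $\core$. By Stirling's formula this has expectation $\Omega(\sqrt u)$. Hence $\E\core/n=\Omega(u^{-1/2})$. \qed

\section{Proof of Theorem~\ref{thm:fixed}}\label{app:fixed}

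Let $w(\ell,m)$ and $D(\ell,m)$ be the expected welfare and core size with $\ell$ workers and $m$ firms. Let $B(\ell,m)=w(\ell,m)-w(\ell,m-1)$, which is the expected largest core payoff of a firm. For $\ell\ge m$ define
\[
R(\ell,m)=(\ell-1)\,w(\ell,m)-(\ell-m)\,w(\ell-1,m)-m\,w(\ell-1,m-1).
\]
By~\eqref{eq:deficit}, $D(\ell,m)=\ell[w(\ell,m)-w(\ell-1,m)]+mB(\ell,m)-w(\ell,m)$. Substituting gives two identities:
\begin{align}
R(\ell,m)&=D(\ell,m)-m\,[B(\ell,m)-B(\ell-1,m)],\label{eq:R1}\\
R(\ell,m)&=D(\ell-1,m)+(\ell-1)\,[w(\ell,m)-2w(\ell-1,m)+w(\ell-2,m)].\label{eq:R2}
\end{align}
We bound $R$ by the splitting loss, and then bound the last term of~\eqref{eq:R1}. The case $\ell=m=1$ of (b) is trivial, so assume $\ell\ge2$.

Group the agents into $\ell$ \emph{units}, without looking at their types. Each unit contains one worker, and $m$ of the units also contain one firm. Let $\psi(k)$ be the expected welfare of the market formed by $k$ units chosen uniformly at random. Put $d_k=\psi(k)/k-\psi(k-1)/(k-1)$ for $2\le k\le\ell$. Then
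\[
R(\ell,m)=(\ell-1)\psi(\ell)-\ell\,\psi(\ell-1)=\ell(\ell-1)\,d_\ell .
\]

\begin{lemma}\label{lem:concave}
We have $d_2\ge d_3\ge\dots\ge d_\ell$. That is, $\psi(k)/k$ is concave in $k$.
\end{lemma}

\begin{proof}
It suffices to show $d_\ell\le d_{\ell-1}$ for all $\ell\ge3$ and $m\le\ell$. The inequality $d_k\le d_{k-1}$ then follows by conditioning on a random set of $k$ units and averaging.

Let $S$ be a market with $\ell-2$ workers and $m$ firms. Let $\nu$ be the law of a new worker's value vector, given the firms' types. It is a probability measure, and two new workers $x,x'$ are independent draws from it. By Lemma~\ref{lem:ultra}, $D(\ell-1,m)=(\ell-1)\E\kappa_0$. So~\eqref{eq:R2} gives
\[
d_\ell=\tfrac1\ell\,\E[\kappa_0-\kappa_{LL}].
\]
Now choose two distinct random units of the full market $S+x+x'$, with workers $x,x'$ and firms $j,j'$. The second difference of welfare with respect to these units is
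\begin{multline*}
W(S+x+x')-W(S+x'-j)-W(S+x-j')+W(S-j-j')\\
=-\kappa(x,x')+\kappa(x',j)+\kappa(x,j')-\kappa(j,j').
\end{multline*}
If a unit has no firm, the interactions involving that firm are omitted. Each firm equals $j$ with probability $1/\ell$, and likewise for $j'$. Each ordered pair of distinct firms equals $(j,j')$ with probability $1/(\ell(\ell-1))$. Hence
\[
\psi(\ell)-2\psi(\ell-1)+\psi(\ell-2)=\E\Big[-\kappa_{LL}+\frac{2\kappa_{LE}}{\ell}-\frac{\kappa_{EE}}{\ell(\ell-1)}\Big].
\]
The left side equals $2d_\ell+(\ell-2)(d_\ell-d_{\ell-1})$. It therefore suffices to prove that
\[
(\ell-2)\kappa_{LL}-2\kappa_{LE}+2\kappa_0+\frac{\kappa_{EE}}{\ell-1}\ge0 .
\]
By Lemma~\ref{lem:cluster}, this follows if
\[
(\ell-2)z^2-2(N-1)z+\frac{N(N-1)}{\ell-1}\ge0
\]
for all $z\in[0,1]$ and all integers $1\le N\le\ell$. For $N\le\ell-1$ the discriminant is nonpositive, because $(N-1)(\ell-1)\le N(\ell-2)$. For $N=\ell$ the expression equals $(1-z)(\ell-(\ell-2)z)\ge0$.
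\end{proof}

\begin{lemma}\label{lem:Rloss}
$R(\ell,m)\le2\,\E\Lambda$.
\end{lemma}

\begin{proof}
Set $\psi(0)=0$. For $1\le k\le\ell$, Lemma~\ref{lem:concave} gives $\psi(\ell)/\ell-\psi(k)/k\ge(\ell-k)d_\ell$. So for $0\le k\le\ell$,
\[
\psi(\ell)-\psi(k)-\psi(\ell-k)\ge2k(\ell-k)\,d_\ell .
\]
Let $X,X'\sim\mathrm{Bin}(m,1/2)$ and $Y\sim\mathrm{Bin}(\ell-m,1/2)$ be independent. Take $k=X+Y$, for which $\E[k(\ell-k)]=\ell(\ell-1)/4$ and $\E\psi(k)=\E w(X+Y,X)$. We get
\[
w(\ell,m)-2\,\E w(X+Y,X)\ge R(\ell,m)/2 .
\]
Since $\kappa(x,j)\ge0$, the function $w$ is supermodular. Hence
\[
w(X+Y,X)+w(X'+Y,X')\ge w(X'+Y,X)+w(X+Y,X'),
\]
and so $\E w(X+Y,X)\ge\E w(X'+Y,X)$. Finally, $\E\Lambda=w(\ell,m)-2\,\E w(X'+Y,X)$.
\end{proof}

\begin{lemma}\label{lem:smooth}
If $\Phi\le1$ and $k=\ell-m\ge1$, then $B(\ell,m)-B(\ell-1,m)\le1/(2\sqrt k)$.
\end{lemma}

\begin{proof}
Condition on the firms' types, so that workers are i.i.d.\ vectors in $[0,1]^m$. We prove the bound conditionally. Replace $\Phi_{ij}$ by $(1-\zeta)\Phi_{ij}+\zeta U_i$, with the $U_i$ independent and uniform on $[0,1]$. This changes welfare by at most $\zeta m$, so it suffices to treat each $\zeta>0$.

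For a set $T$ of $m$ workers, let $S_T$ be the market formed by $T$ and all the firms. Almost surely the values $W(S_T)$ are distinct. So a market $S$ with at least $m$ workers has exactly one \emph{optimal} set $T$, meaning one with $W(S_T)=W(S)$.

Let $\gamma^T$ be the firm-optimal core vector of $S_T$. We claim that $T$ is optimal if and only if
\begin{equation}\label{eq:outside}
\Phi_{ij}\le\gamma_j^T\quad\text{for all workers $i\notin T$ and all firms $j$},
\end{equation}
and that in this case $\gamma_j^T$ is the largest core payoff of $j$ in $S$. Suppose~\eqref{eq:outside} holds. Then $\gamma^T$, extended by zeros, is feasible for $S$ and has total $W(S_T)\le W(S)$. So $T$ is optimal and the extension is in the core of $S$. Conversely, suppose $T$ is optimal. Any core vector $\gamma$ of $S$ then vanishes on workers outside $T$ and restricts to a core vector of $S_T$. So $\Phi_{ij}\le\gamma_j\le\gamma_j^T$ for $i\notin T$. This proves the claim.

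Now let $T$ consist of $m$ i.i.d.\ workers. Put $h=\frac1m\sum_j\gamma_j^T\in[0,1]$, and let $q$ be the probability, given $T$, that a new worker satisfies the inequalities in~\eqref{eq:outside}. Summing over the possible optimal sets gives, for every integer $u\ge0$,
\[
\binom{m+u}{m}\E[q^u]=1,\qquad\binom{m+u}{m}\E[hq^u]=B(m+u,m).
\]
Let $\tilde\E$ be expectation under the probability density $\binom{\ell-1}{m}q^{k-1}$, and let $Z=\ell q/k$. Then $\tilde\E h=B(\ell-1,m)$ and $\tilde\E[hZ]=B(\ell,m)$. Also
\[
\tilde\E Z=1,\qquad\tilde\E Z^2=\frac{\ell(k+1)}{k(\ell+1)}\le1+\frac1k .
\]
By the Cauchy--Schwarz inequality,
\[
B(\ell,m)-B(\ell-1,m)=\tilde\E\big[(h-\tfrac12)(Z-1)\big]\le\frac1{2\sqrt k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Part (a) follows from~\eqref{eq:R1} and Lemmas~\ref{lem:Rloss} and~\ref{lem:smooth}.

For (b), fix an optimal perfect matching, and let $j$ be the partner of $i'$. Every core vector satisfies
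\[
\gamma_i-\gamma_{i'}=\gamma_i+\gamma_j-\Phi_{i'j}\le W(S)-W(S-i-j)-\Phi_{i'j}.
\]
Also $\omega_{ii'}=\max(\gamma_i-\gamma_{i'})+\max(\gamma_{i'}-\gamma_i)$, with maxima over the core. Summing over all $i,i'$ and taking expectations,
\[
\E\sum_{i,i'}\omega_{ii'}\le2m^2\,[w(m,m)-w(m-1,m-1)]-2m\,w(m,m)=2m\,R(m,m).
\]
Now apply Lemma~\ref{lem:Rloss}.

For (c), write $g_\theta$ to show the dependence of $g$ on $\theta$. Adding an agent changes welfare by at most $1$. Comparing fixed and binomial counts with Poisson counts of the same mean gives
\[
\E\Lambda=n\,[\,g_\theta(n)-g_\theta(n/2)\,]+O(\sqrt n),\qquad\theta=\ell/n .
\]
For the same reason, $\theta\mapsto g_\theta(n)$ is $2$-Lipschitz for every $n$. These functions converge pointwise on $[0,1]$ by Theorem~\ref{thm:poisson}, and so they converge uniformly.
\end{proof}

\section{Proof of Theorem~\ref{thm:coal}}\label{app:coal}

Write $\gamma(T)=\sum_{a\in T}\gamma_a$. Call $\gamma\ge0$ \emph{feasible on} $S$ if $\gamma(T)\ge v(T)$ for every coalition $T\subseteq S$ of size at most $s$. In this appendix $W(S)$ is the minimum of $\gamma(S)$ over feasible vectors, which is the value of the fractional packing problem. Define
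\[
\mu_a=W(S)-W(S-a),\qquad\Delta(S)=\sum_{a\in S}\mu_a-W(S).
\]
Any minimizer $\gamma$ is feasible on $S-a$, and any feasible vector on $S-a$ extends to $S$ by giving $a$ the payoff $1$. So $\gamma_a\le\mu_a\le1$, and every minimizer is at $\ell^1$-distance $\Delta(S)$ from $\mu$.

If the core is nonempty, it is the set of minimizers. In that case fix an optimal family of disjoint coalitions. In every core vector, agents outside the family receive $0$, and each coalition $T$ in the family receives exactly $v(T)$. For $a\in T$ we thus have $0\le\mu_a-\gamma_a\le\mu(T)-v(T)$. Summing gives $\sum_a(\gamma_a^{\max}-\gamma_a^{\min})\le s\Delta(S)$. It remains to show that $\E\Delta(S)=o(n)$.

Let $V$ be a Poisson coalition market of size $2n$, and obtain $S$ by keeping each agent independently with probability $1/2$. As in~\eqref{eq:odds},
\begin{equation}\label{eq:Delta}
\E\Delta(S)=\E\Big[\sum_{a\in V\setminus S}\big(W(S+a)-W(S)\big)-W(S)\Big].
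\end{equation}
Fix $\delta\in(0,1)$ with $1/\delta$ an integer, and a small $\lambda\in(0,1)$ to be chosen below. Let $\gamma$ be the lexicographically least minimizer for $S$.

\paragraph{Step 1: a small sample nearly determines $\gamma$.}
Let $A$ contain each agent of $S$ independently with probability $\lambda$. For $a\in V$ and a vector $\pi$ defined on $A$, put
\[
U^\pi(a)=\max\Big(\{0\}\cup\big\{v(T+a)-\pi(T):T\subseteq A\setminus\{a\},\ |T|<s\big\}\Big).
\]
For $a\in S$ let $e_a=\gamma_a-U^\gamma(a)\in[0,\gamma_a]$. For each coalition $T\subseteq A$ we have $\gamma(T)-v(T)\ge\max_{a\in T}e_a$. So $\gamma-e/s$ is feasible on $A$. Also $e_a$ does not depend on whether $a\in A$. With $g(n)=\E W(S)/n$, this gives
\[
\lambda n\,g(\lambda n)=\E W(A)\le\lambda\Big(n\,g(n)-\frac1s\,\E\sum_{a\in S}e_a\Big).
\]
This holds for all $\lambda$, so $g$ is nondecreasing. As $g\le1$, it converges, and hence $\E\sum_{a\in S}e_a=o(n)$ for fixed $\lambda$.

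Let $J=A\cup\{a\in S:e_a>\delta\}$. With probability $1-o(1)$ we have $|V|\le3n$ and $|J|\le2\lambda n$. Let $\pi$ be the restriction of $\gamma$ to $J$, rounded up to multiples of $\delta$. Define $z\in[0,1]^V$ by
\[
z_a=\pi_a\ \text{ for }a\in J,\qquad z_a=\min\{1,\,U^\pi(a)+s\delta\}\ \text{ for }a\notin J.
\]
Since $U^\gamma-(s-1)\delta\le U^\pi\le U^\gamma$, we have
\begin{equation}\label{eq:z}
\gamma_a\le z_a\le\gamma_a+s\delta\qquad\text{for all }a\in S.
\end{equation}
Given $V$ and its coalition values, $z$ is determined by $(A,J,\pi)$. So when $|V|\le3n$ and $|J|\le2\lambda n$, it belongs to a family $\mathcal Z$ that depends only on $V$, with
\[
|\mathcal Z|\le e^{\chi n},\qquad\chi=2\lambda\log\frac{3e(1+1/\delta)}{\lambda}.
\]

\paragraph{Step 2: each fixed vector extends to most absent agents.}
Condition on $V$ with $|V|\le3n$, and fix any $z\in[0,1]^V$. By Hoeffding's inequality,
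\begin{equation}\label{eq:bad1}
\Pr\big(z(V\setminus S)-z(S)>\delta n\big)\le e^{-\delta^2n/6}.
\end{equation}
For $G\subseteq V$, let $\partial G$ be the set of $a\in V\setminus G$ such that $z(T+a)<v(T+a)$ for some $T\subseteq G$ with $|T|<s$. We claim that
\begin{equation}\label{eq:bad2}
\Pr\big(z\text{ is feasible on }S,\ |\partial S|>\delta n\big)\le2^s\,(2/3)^{2^{-s}\delta n}.
\end{equation}
To see this, let $G$ contain each agent of $S$ independently with probability $1/2$. Given $S$, each member of $\partial S$ lies in $\partial G$ with probability at least $2^{1-s}$. So $|\partial G|\ge2^{-s}|\partial S|$ with conditional probability at least $2^{-s}$. On the other hand, given $G$, the agents outside $G$ belong to $S$ independently with probability $1/3$. Feasibility of $z$ on $S$ requires $S\cap\partial G=\emptyset$, which has conditional probability $(2/3)^{|\partial G|}$. Combining the two estimates proves~\eqref{eq:bad2}.

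\paragraph{Step 3: conclusion.}
Choose $\lambda$ so small that $\chi<\min\{\delta^2/6,\ 2^{-s}\delta\log(3/2)\}$. By a union bound, with probability $1-o(1)$ the size bounds of Step 1 hold and neither of the events in~\eqref{eq:bad1} and~\eqref{eq:bad2} occurs for any member of $\mathcal Z$.

On this event, consider the vector $z$ of Step 1. It is feasible on $S$ by~\eqref{eq:z}, so $|\partial S|\le\delta n$. If $a\in V\setminus S$ is not in $\partial S$, then by~\eqref{eq:z} the payoff $z_a+s^2\delta$ extends $\gamma$ to a feasible vector on $S+a$. For $a\in\partial S$ we use $W(S+a)-W(S)\le1$. Therefore
\begin{align*}
\sum_{a\in V\setminus S}\big(W(S+a)-W(S)\big)
&\le z(V\setminus S)+3s^2\delta n+\delta n\\
&\le z(S)+(3s^2+2)\delta n\;\le\;W(S)+8s^2\delta n .
\end{align*}
Outside this event the sum is at most $|V|$, which contributes $o(n)$ to~\eqref{eq:Delta} by the Cauchy--Schwarz inequality. Hence $\limsup_n\E\Delta(S)/n\le8s^2\delta$. Since $\delta$ can be taken arbitrarily small, the proof is complete. \qed

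\end{document}
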